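\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{fact}[teo]{Fact}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Un}{Un}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\begin{center}ON O-MINIMAL TRANSFORMATION GROUPS\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\begin{footnotesize}\begin{scriptsize}ABSTRACT\end{scriptsize}. Let $G$ be a definably compact group in an o-minimal expansion of a real closed field. We prove that the continuous definable actions of $G$ are classified by those semialgebraic actions of the Lie group $G/G^{00}$ whose stabilizers come from definable subgroups of $G$. The correspondence is an equivalence of equivariant homotopy categories and, for actions on definably compact sets, a bijection of equivariant homeomorphism classes. We deduce an o-minimal Mostow--Palais theorem, an equivariant Hauptvermutung and the classification of definable principal $G$-bundles.
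\end{footnotesize}
\end{quote}

\section{Introduction}

E. Baro and M. Otero showed in \cite{BO} that the homotopy theory of definable sets in an o-minimal expansion of a real closed field is that of real polyhedra. Their result has served above all to compare a definably compact group $G$ with the compact Lie group $L=G/G^{00}$ given by the solution of Pillay's conjecture \cite{Pi,BOPP,HPP08}. It is now known that $G$ and $L$ have the same homotopy groups \cite{BMO} and the same homotopy type \cite{Ba,BM,AB}. These theorems describe the underlying space of $G$. Here we show that $L$ also governs all the definable sets on which $G$ acts continuously.

More precisely, let $\cF_G$ be the family of images in $L$ of definable subgroups of $G$. We attach to each definable $G$-set a real semialgebraic $L$-set with stabilizers in $\cF_G$. The two have the same dimension, the same triangulated orbit space and fixed point sets of the same homotopy types. We prove that this gives an equivalence of equivariant homotopy categories, and that \emph{definably compact $G$-sets, up to equivariant definable homeomorphism, correspond bijectively to compact semialgebraic $L$-sets with stabilizers in $\cF_G$, up to equivariant semialgebraic homeomorphism}. Over a fixed triangulated orbit space the bijection needs no compactness (see Theorem \ref{main} for the full statement).

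The classical tools are missing in this setting. There is no definable Haar integral, $G$ may have no faithful definable representation, and subtori of $L$ need not come from $G$ (see \cite{PSt}). In Section \ref{scover} we prove a covering homotopy theorem, using circumcentres in place of averages. In Section \ref{sorbit} we show that the orbits of $G$ and those of $L$ with stabilizers in $\cF_G$ form equivalent simplicial categories. This is the central step. It rests on compact domination and on a conjugacy lemma for definable subgroups. In Section \ref{sclass} we recover an action, up to homeomorphism, from a diagram on the orbit category. Section \ref{sappl} contains the applications.

Several ingredients have predecessors. For compact Lie groups, the covering homotopy theorem and the classification of actions over a given orbit space are due to R. Palais \cite{Pa}, equivariant triangulations to S. Illman \cite{Il}, and the description of equivariant homotopy theory by the orbit category to A. Elmendorf \cite{El}. Over the real numbers there are semialgebraic and definable covering homotopy theorems \cite{CPS,Ka07}, and D. H. Park and D. Y. Suh compared semialgebraic and topological equivariant homotopy \cite{PS01}. Slices for definably compact groups appear in T. Kawakami's note \cite{Ka14}, and homotopies of definable fibre bundles are treated in \cite{BMO,Ma}. The contribution of this paper is the comparison between $G$ and $L$ in Sections \ref{sorbit} and \ref{sclass}. We do not treat groups which are not definably compact, and we do not claim that a $G$-set and its $L$-set have homeomorphic underlying polyhedra.

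\section{Preliminaries}\label{sprelim}

Throughout, $\cR$ is an o-minimal expansion of a real closed field $R$, and $I=[0,1]$. Unless we say otherwise, sets and subgroups are definable with parameters, maps are definable and continuous, and \emph{compact} and \emph{proper} have their definable meaning. We use freely the results of \cite{vdD} on definable choice, triangulation, trivialization, neighbourhood retractions, partitions of unity, proper quotients and gluing.

We fix a definably compact group $G$, embedded with its group topology as a closed and bounded subset of some $R^m$. The \textbf{size} of a subgroup $H$ is the pair $(\dim H,[H:H^0])$. Sizes are well ordered lexicographically, and a proper subgroup of $H$ has smaller size than $H$. So a $G$-map $G/H\to G/J$ is bijective if $H$ and $J$ have the same size.

If $\cR$ is sufficiently saturated, $G$ has a smallest type-definable subgroup of bounded index $G^{00}$. It is open and normal, and $L=G/G^{00}$ with the logic topology is a compact Lie group \cite{BOPP}. Let $\pi:G\to L$ be the projection. It sends definable sets to closed sets. If $F\subset U\subset L$, with $F$ closed and $U$ open, then some definable set lies between $\pi^{-1}(F)$ and $\pi^{-1}(U)$. For general $\cR$, we compute $L$ and the groups $\pi(H)$ in a sufficiently saturated elementary extension.

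\begin{fact}\label{groups} Let $\cR$ be sufficiently saturated.\\
(i) $\dim L=\dim G$, and $G^{00}$ is divisible and torsion-free.\\
(ii) If $H\le G$ then $H^{00}=H\cap G^{00}$, so that $\pi(H)\cong H/H^{00}$. A surjective definable homomorphism $G\to G_1$ maps $G^{00}$ onto $G_1^{00}$.\\
(iii) (Compact domination) If $D\subset G$ is definable, then $\pi(D)\cap\pi(G\setminus D)$ has Haar measure zero.\\
(iv) Definably compact subgroups of $GL_n(R)$ are semialgebraic. This needs no saturation.
\end{fact}
For (i) and (ii) see \cite{BOPP,HPP08,Be07}, for (iii) see \cite{HP,HPP11}, and for (iv) see \cite{PPS02}.

As in \cite{BO}, simplicial complexes are finite, consist of open simplices, and need not be closed. We take their vertices to have real algebraic coordinates, so that a complex $K$ has realizations $|K|=|K|_R$ and $|K|_{\R}$. For a definable set $Z$, let $\Sing Z$ be the simplicial set of maps $\Delta^n\to Z$. It is a Kan complex, and its homotopy groups are the o-minimal homotopy groups of $Z$.

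\begin{fact}\label{sing} If $K$ is a closed complex with ordered vertices, then the natural map $K\to\Sing|K|$ is a weak equivalence.
\end{fact}
The semialgebraic case is in Chapter VII of \cite{Kn}, and the general case then follows from Theorem 4.1 in \cite{BO}. We note two consequences. First, every definable set deforms onto a compact triangulable subset. Hence $\Sing Z$ changes only by a weak equivalence under elementary extensions and o-minimal expansions, and over $\R$ it is weakly equivalent to the topological singular set. Second, $\Sing$ sends a pushout of compact sets along a closed inclusion to a homotopy pushout. Indeed, by homotopy extension (Lemma 2.1 in \cite{BO}) we may replace the pushout by the double mapping cylinder, and we triangulate the latter together with its two closed halves.

We also need M. Shiota's o-minimal Hauptvermutung, in the form given by the Complement to Theorem 2.2 in \cite{Sh} for a constant function.
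\begin{fact}\label{shiota} Let $h$ be a definable homeomorphism between compact polyhedra which sends given compact subpolyhedra $A_1,\dots,A_k$ onto subpolyhedra $B_1,\dots,B_k$. Then $h$ is definably isotopic to a PL homeomorphism through homeomorphisms sending each $A_i$ onto $B_i$.
\end{fact}

A \textbf{$G$-set} is a definable set $X$ with a continuous definable action of $G$. An isomorphism of $G$-sets is an equivariant definable homeomorphism. We call $X$ a \textbf{$G$-set over $B$} if we are given a proper surjection $p:X\to B$ whose fibres are the orbits. Such a $p$ always exists, by Chapter 10 of \cite{vdD}. The \emph{size at} $b\in B$ is the size of the stabilizers in $p^{-1}(b)$. The restriction $X|A=p^{-1}(A)$ is a $G$-set over $A$, and the pullback $h^*X$ along $h:B'\to B$ is a $G$-set over $B'$.

\begin{obs}\label{orbit} Proper maps send closed definable sets to closed sets. This has the following consequences.\\
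(i) If two $G$-sets over $B$ have the same size at every point, then any $G$-map over $B$ between them is a proper bijection, hence an isomorphism.\\
(ii) Suppose that $p^{-1}(b)=\{x\}$. If $f$ is a definable function into $X$ and $pf$ is continuous, then $f$ is continuous at every point of $f^{-1}(x)$.\\
(iii) The \emph{slice} $S=\rho^{-1}(eH)$ of a $G$-map $\rho:X\to G/H$ is an $H$-set over $B$, with the same sizes as $X$. The map $G\times S\to X$ is a proper surjection, so $X=G\times_H S$. Thus $H$-maps and $H$-homotopies from $S$ into a $G$-set extend uniquely to $G$-maps and $G$-homotopies on $X$.
\end{obs}

The next lemma adapts the classical circumcentre construction.

\begin{lema}\label{centre} Let $E=G/H$. There are a $G$-invariant definable metric $d$ inducing the topology of $E$ and $\delta>0$ in $R$ with the following property. If $A\subset E$ is closed and nonempty and $\diam A<\delta$, then $z\mapsto\max_{a\in A}d(z,a)$ has a unique minimum point $c(A)$.
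\end{lema}
\begin{proof}
The set $E$ is a compact definable $C^2$-manifold on which the action is $C^2$ (see Section 2 of \cite{PPS00}). Embed it as a $C^2$-submanifold of some $R^N$, using a finite atlas and bump functions, and put $d(z,w)=\max_{g\in G}|gz-gw|$. This is a continuous invariant metric which dominates the Euclidean one.

Take a chart around $z_0=eH$. For every $g$, the Hessian of $|gz-gw|^2$ in $z$ is positive definite at $z=w=z_0$. As $G$ is compact, there is a neighbourhood $D$ of $z_0$, convex in the chart, such that the Hessian is positive definite for all $z,w\in D$ and $g\in G$. Choose $\delta$ so that $D$ contains the $d$-ball of radius $\delta$ about $z_0$.

After a translation, $z_0\in A$. A minimum point $z$ exists by compactness. It satisfies $d(z,z_0)\le\diam A$, so it lies in $D$. On $D$ the square of our function is a maximum, attained at each point, of strictly convex functions. It is therefore strictly convex, and $z$ is unique.
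\end{proof}
Clearly $c(gA)=gc(A)$. If $\varphi:G\times U\to E$ is a map and all the sets $A_x=\varphi(G\times\{x\})$ have diameter less than $\delta$, then $x\mapsto c(A_x)$ is definable and has closed graph. So it is continuous.

\begin{lema}\label{tubes}
(i) A definable family of subgroups of $G$ meets only finitely many conjugacy classes.\\
(ii) If $A$ is a closed invariant subset of a $G$-set $X$, then every $G$-map $A\to G/H$ extends to a $G$-map on an invariant open neighbourhood of $A$.\\
(iii) (cf.\ \cite{Ka14}) A $G$-set $X$ is covered by finitely many invariant open sets, each having a $G$-map to $G/G_x$ for some $x\in X$.
\end{lema}
\begin{proof}
(i) Otherwise definable choice gives pairwise nonconjugate subgroups $H_t$, with $t$ in an open interval. By the trivialization theorem we may assume that the family is definably trivial. In particular the size of $H_t$ is constant. Fix $t_0$ and consider $E=G/H_{t_0}$. For $t$ near $t_0$ the orbit $H_tz_0$ has diameter less than $\delta$, and $H_t$ fixes its centre. So $H_t$ is conjugate to a subgroup of $H_{t_0}$, and by size to $H_{t_0}$ itself. This is a contradiction.

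(ii) A neighbourhood retraction onto $A$ extends the given map to a map $f:U\to G/H$, with $U$ open. Replace $U$ by the invariant open set $\{x:Gx\subset U\}$, and put $A_x=\{g^{-1}f(gx):g\in G\}$. Then $A_{gx}=gA_x$, and $A_x=\{f(x)\}$ for $x\in A$. The required extension is $x\mapsto c(A_x)$, on the open set where $\diam A_x<\delta$.

(iii) Let $X$ be over $B$. By (i) and definable choice, $p$ has a definable section $s$, possibly discontinuous, whose values have only finitely many stabilizers. Partition $B$ into cells $C$ on which $s$ is continuous and has a constant stabilizer $H$. By Remark \ref{orbit}(i), $X|C\cong G/H\times C$. Cells are locally closed, so (ii) applies to $X|C$ inside an invariant open subset of $X$.
\end{proof}

By (i) and (ii), the size takes finitely many values on $B$, and the set where it is at least a given value is definable and closed. A $G$-set over $|K|$ is \textbf{adapted} if the size is constant on each simplex of $K$. Every $G$-set is adapted over a suitable triangulation of its orbit space.

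\section{The o-minimal covering homotopy theorem}\label{scover}

We follow Palais' induction on the group. The interval is subdivided as in Section 2 of \cite{BMO}.

\begin{teo}[\textbf{The o-minimal covering homotopy theorem}]\label{cht}
Let $W$ be a $G$-set over $B\times I$ whose size is constant on each $\{b\}\times I$, and let $W_0=W|(B\times\{0\})$. Then there is an isomorphism $W_0\times I\to W$ over $B\times I$ which is the identity on $W_0$.
\end{teo}
\begin{proof}
We use induction on the size of $G$. By Remark \ref{orbit}(i) it suffices to find a $G$-map over $B\times I$ which is the identity on $W_0$. The fixed points of $W$ lie over a closed set of the form $F\times I$. By Remark \ref{orbit}(ii), a map constructed over the complement of $F\times I$ extends over $B\times I$. So we may assume that there are no fixed points; in particular the case of the trivial group is settled. By Lemma \ref{tubes}(iii), $B\times I$ is covered by finitely many open sets $V$ such that $W|V$ has a $G$-map to some $G/H$ with $H\ne G$.

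\emph{Step 1:} For each $b$ there are $0=t_0<\dots<t_k=1$ such that each $\{b\}\times[t_{j-1},t_j]$ lies in one of the sets $V$. By uniform finiteness, $k$ can be bounded independently of $b$. Choose the $t_j$ definably, and partition $B$ into cells on which $k$ and the sets $V$ are constant and the $t_j$ are continuous. Using a retraction, extend the $t_j$ from each cell to an open neighbourhood $U$ of it. As $I$ is compact, we can shrink $U$ so that each band
$$\{(b,t):b\in U,\ t_{j-1}(b)\le t\le t_j(b)\}$$
is still contained in its set $V$.

A band is homeomorphic to $U\times I$, and over it $W$ has the form $G\times_HS$ with $H\ne G$. Apply the induction hypothesis to these slices and concatenate. We get an isomorphism $\theta:(W_0|U)\times I\to W|(U\times I)$ as in the statement. Define $T_U(\theta(w,s),t)=\theta(w,t)$.

\emph{Step 2:} Let $U_1,\dots,U_n$ be the open sets of Step 1, and let $(\lambda_i)$ be a partition of unity on $B$ with $\lambda_i$ having closed support in $U_i$. For $t\in I$ and $w\in W$ over $(b,s)$, put
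$$M_{i,t}(w)=T_{U_i}\big(w,\min\{1,s+t\lambda_i(b)\}\big)$$
if $b\in U_i$, and $M_{i,t}(w)=w$ otherwise. This is equivariant and continuous in $(w,t)$. The required map is $(w,t)\mapsto M_{n,t}\cdots M_{1,t}(w)$.
\end{proof}

\begin{cor}\label{lift} Let $X$ be a $G$-set over $B$ and let $h:B'\times I\to B$ be a homotopy along each track of which the size is constant. Then $h_0^*X\cong h_1^*X$ over $B'$. Moreover, any $G$-map into $X$ which covers $h_0$ is the start of a $G$-homotopy covering $h$.
\end{cor}
\begin{proof} Apply Theorem \ref{cht} to $h^*X$. A map covering $h_0$ factors through $h_0^*X$.
\end{proof}

\begin{lema}\label{cone} Let $X$ be a $G$-set over a bounded set $B$ which is star-shaped about $b_0$. Suppose that the size is constant on each segment $(b_0,b]$, and let $H$ be the stabilizer of a point over $b_0$.\\
(i) There is a $G$-map $X\to G/H$, and $X$ deforms equivariantly onto the orbit over $b_0$.\\
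(ii) Suppose that $B$ is a cone with vertex $b_0$ and compact base $\Lambda$. Let $S$ be the slice of any $G$-map $\rho:X\to G/H$. Then $S$ is isomorphic over $B$, relative to $S|\Lambda$, to the cone on $S|\Lambda$. Hence $X$ is the mapping cylinder of $\rho:X|\Lambda\to G/H$.
\end{lema}
\begin{proof}
Put $h_t(b)=(1-t)b+tb_0$. By Lemma \ref{tubes}(ii) there is a $G$-map $X|U\to G/H$ for some neighbourhood $U$ of $b_0$. Choose $t<1$ with $h_t(B)\subset U$. Corollary \ref{lift} gives a $G$-map $X\to X|U$ covering $h_t$, and hence a $G$-map $X\to G/H$.

Let $S$ be the slice of any such map. It has a single point $s_0$ over $b_0$. Apply Corollary \ref{lift}, for the group $H$, to the projection $S\times[0,1)\to S$ and the homotopy $((b,t),u)\mapsto h_{ut}(b)$. We get $H$-maps $\gamma_t:S\to S$ covering $h_t$, jointly continuous for $t\in[0,1)$. By Remark \ref{orbit}(i), $\gamma_0$ is an automorphism. Replacing $\gamma_t$ by $\gamma_t\gamma_0^{-1}$ we may assume that $\gamma_0=\mathrm{id}$. Put $\gamma_1=s_0$. By Remark \ref{orbit}(ii), $\gamma$ is continuous on $S\times I$, and it induces the deformation in (i). In case (ii), $\gamma$ induces an $H$-map over $B$ from the cone on $S|\Lambda$ to $S$. It is an isomorphism by Remark \ref{orbit}(i).
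\end{proof}

Let $P$ be a finite poset and let $\|P\|$ be the realization of its order complex. A $G$-set over $\|P\|$ is \textbf{adapted} if its size on each open simplex $(\sigma_0<\dots<\sigma_k)$ equals its size at the vertex $\sigma_k$. Put $D(\sigma)=\|P_{\ge\sigma}\|$ and $\Lambda(\sigma)=\|P_{>\sigma}\|$. Then $D(\sigma)$ is a cone with vertex $\sigma$ and base $\Lambda(\sigma)$, where the cone on the empty set is a point. Lemma \ref{cone} applies to an adapted $G$-set over this cone.

Enumerate $P$ so that larger elements come first. If $Q$ is an initial segment of the enumeration and $\sigma$ is the next element, then
\begin{equation}\label{step}
\|Q\cup\{\sigma\}\|=\|Q\|\cup D(\sigma),\qquad \|Q\|\cap D(\sigma)=\Lambda(\sigma).
\end{equation}

Let $P_+$ be $P$ with a new least element $0$. A \textbf{$P$-diagram} is a $G$-set $X=X_0$ with invariant subsets $X_\sigma$, $\sigma\in P$, such that $X_\tau\subset X_\sigma$ for $\sigma\le\tau$. Maps and homotopies of diagrams are equivariant and respect these subsets. For a $G$-set $A$, let $i_\sigma A$ be the diagram which is $A$ at the indices $\nu\le\sigma$ and is empty elsewhere. A diagram is \textbf{cellular} if it is built from the empty one by successively attaching finitely many cells $i_\sigma(G/H\times\Delta^k)$ along maps from $i_\sigma(G/H\times\partial\Delta^k)$. We regard a $G$-set $X$ over $\|P\|$ as a diagram by putting $X_\sigma=X|D(\sigma)$.

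\begin{cor}\label{cells} An adapted $G$-set $X$ over $\|P\|$ is a cellular diagram, with one open cell over each open simplex. The cells can be attached in the order given by (\ref{step}).
\end{cor}
\begin{proof}
By Lemma \ref{cone}, the step (\ref{step}) adds the mapping cylinder of a $G$-map $X|\Lambda(\sigma)\to G/H$. By induction $X|\Lambda(\sigma)$ is a union of cells. So we attach $i_\sigma(G/H)$, and then $i_\sigma(G/J\times\Delta^k\times I)$ for each cell $G/J\times\Delta^k$ of $X|\Lambda(\sigma)$.
\end{proof}

\begin{obs}\label{core}
Order a complex $K$ by the face relation, and embed $\|K\|$ in $|K|$ using barycentres. Define a retraction $r:|K|\to\|K\|$ as follows. Write a point in the coordinates of the barycentric subdivision of the closure of $K$, delete the coordinates of the simplices not in $K$, and normalize. The linear homotopy from the identity to $r$ keeps each point in its simplex of $K$ and in its fibre of $r$.

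By Corollary \ref{lift}, every adapted $X$ over $|K|$ is isomorphic over $|K|$ to the pullback by $r$ of its restriction to $\|K\|$. So restriction is a bijection between the isomorphism classes of adapted $G$-sets over $|K|$ and over $\|K\|$. Moreover $X$ deforms equivariantly onto its restriction, and $X|\St_K(\sigma)$ deforms onto $X|D(\sigma)$, where $\St_K(\sigma)$ is the union of the simplices $\tau\ge\sigma$ of $K$. We regard $X$ as a $K$-diagram by means of the subsets $X|\St_K(\sigma)$.
\end{obs}

\section{The o-minimal orbit categories}\label{sorbit}

Let $\cF$ be a family of subgroups of $G$ closed under conjugation. The set of $G$-maps $G/H\to G/J$ is the fixed point set $(G/J)^H$. The \textbf{orbit category} $\cO(G,\cF)$ is the simplicial category with set of objects $\cF$ and with
$$\Hom(H,J)=\Sing\big((G/J)^H\big).$$
We omit $\cF$ when it consists of all the subgroups. A simplicial functor is an \emph{equivalence} if it is a weak equivalence on each $\Hom$ and is essentially surjective on homotopy categories. Two simplicial categories are \textbf{linked} if we are given a finite chain of equivalences, in either direction, between them.

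We realize $L$ as a closed subgroup of a real orthogonal group. Then $L$ and its closed subgroups are real algebraic, and all of the above applies to $L$ in the field $\R$. Let $\cF_G$ be the family of conjugates of the groups $\pi(H)$, for $H\le G$ definable.

\begin{teo}\label{link} The categories $\cO(G)$ and $\cO(L,\cF_G)$ are linked, with $H$ corresponding to $\pi(H)$.
\end{teo}

We first reduce to the saturated case. A subgroup of $G$ definable in an elementary extension belongs to a family of subgroups definable in $\cR$. By Lemma \ref{tubes}(i) it is conjugate to a subgroup definable in $\cR$. Together with Fact \ref{sing}, this shows that an elementary extension induces an equivalence of orbit categories. So in the rest of this section $\cR$ is sufficiently saturated. We fix an embedding $\R\subset R$ and write $\st$ for the standard part.

The image under $\pi$ of a definable simplex is not in general a singular simplex of $L$. We therefore enlarge the singular set. A function from a definable set $Z$ to a compact metric space $Y$ is \textbf{uniform} if for every real $\varepsilon>0$ there is a finite cover of $Z$ by definable open subsets whose images have diameter less than $\varepsilon$. Uniform functions are continuous. They are stable under forming tuples, under composition with definable maps of the source and continuous maps of the target, and under gluing along a finite closed definable cover. Hence the uniform functions $\Delta^n(R)\to Y$ form a Kan complex $\Un(Y)$, and the functor $\Un$ preserves finite products.

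The function $\st:|K|_R\to|K|_{\R}$ is uniform for $K$ closed. So is $\pi$. Indeed, cover $L$ by finitely many small closed balls, and choose definable sets between their preimages and the preimages of slightly larger open balls. Their interiors cover $G$, because $G^{00}$ is open. Since $G\to G/J$ is open, the induced functions
$$q:(G/J)^H\longrightarrow (L/\pi(J))^{\pi(H)}$$
are uniform too.

\begin{prop}\label{we}
(i) For a compact real semialgebraic set $Y$, the map $\Sing Y\to\Un(Y)$, $f\mapsto f\circ\st$, is a weak equivalence.\\
(ii) For all $H,J\le G$, composition with $q$ is a weak equivalence
$$\Sing\big((G/J)^H\big)\longrightarrow\Un\big((L/\pi(J))^{\pi(H)}\big).$$
\end{prop}

Theorem \ref{link} follows from the proposition. Let $\cO_1$ and $\cO_2$ have the same objects as $\cO(G)$, with $\Hom(H,J)$ obtained by applying $\Un$ and $\Sing$, respectively, to $(L/\pi(J))^{\pi(H)}$. The functions $q$ respect composition of equivariant maps. So we have a chain of equivalences
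$$\cO(G)\longrightarrow\cO_1\longleftarrow\cO_2\longrightarrow\cO(L,\cF_G).$$

The proof of the proposition needs two lemmas. The first is a variant of the Vietoris--Smale theorem of A. Achille and A. Berarducci \cite{AB}.

\begin{lema}\label{smale}
Let $q:Z\to Y$ be a uniform surjection onto a compact real polyhedron. Suppose that for each $y\in Y$ and each real $\varepsilon>0$ there is a definably contractible $D\subset Z$ which contains the preimage of a neighbourhood of $y$ and satisfies $\diam q(D)<\varepsilon$. Then $\Sing Z\to\Un(Y)$ is a weak equivalence.
\end{lema}
\begin{proof}
Let $n\ge0$, let $f:\partial\Delta^n\to Z$ be a map, and let $F:\Delta^n\to Y$ be a uniform extension of $qf$. It suffices to extend $f$ to a map $g:\Delta^n\to Z$ such that $qg$ and $F$ are joined by a uniform homotopy relative to $\partial\Delta^n$.

As $Y$ is a Euclidean neighbourhood retract, there are $\eta>0$ and paths $\lambda(y,y',\cdot)$ from $y$ to $y'$, defined continuously for $d(y,y')\le\eta$ and constant for $y=y'$. If $d(qg,F)\le\eta$, then $\lambda(F(z),qg(z),\st t)$ is a homotopy as required.

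By the hypothesis and the compactness of $Y$, for each $\varepsilon$ there is a real $\delta(\varepsilon)>0$ such that the preimage of any ball of radius $\delta(\varepsilon)$ lies in a contractible $D$ with $\diam q(D)<\varepsilon$. Put $\varepsilon_n=\eta/2$ and $\varepsilon_{k-1}=\frac14\min\{\varepsilon_k,\delta(\varepsilon_k)\}$. Since $F$ is uniform, we can triangulate $(\Delta^n,\partial\Delta^n)$ so that the image under $F$ of each closed simplex has diameter less than $\varepsilon_0$.

We extend $f$ over the $k$-skeleton so that $d(qg,F)<2\varepsilon_k$ there. For a new vertex $v$ choose $g(v)\in q^{-1}(F(v))$. Let $\tau$ be a new $k$-simplex, $k\ge1$, and let $v$ be one of its vertices. On $\partial\tau$ we have $d(qg,F(v))<3\varepsilon_{k-1}$. So $g(\partial\tau)$ lies in a contractible $D$ with $\diam q(D)<\varepsilon_k$, and we extend $g$ over $\tau$ with values in $D$. As $F(v)\in q(D)$, we get $d(qg,F)<\varepsilon_k+\varepsilon_0\le2\varepsilon_k$ on $\tau$.
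\end{proof}

\begin{lema}[\textbf{conjugacy lemma}]\label{conj}
Let $H,J\le G$ with $\pi(H)\le\pi(J)$. Then $u^{-1}Hu\le J$ for some $u\in G^{00}$.
\end{lema}
\begin{proof}
\emph{Step 1: the linear case.} Suppose that $G=A(R)$ for a closed subgroup $A$ of $O(n,\R)$. The kernel of $\st:G\to A$ contains $G^{00}$, with finite index because $\dim L=\dim A$. This kernel is divisible, so it equals $G^{00}$.

By Fact \ref{groups}(iv), $H$ belongs to a semialgebraic family of subgroups defined over $\R$. By Lemma \ref{tubes}(i), $H=aH_1(R)a^{-1}$ for some $H_1\le A$ and $a\in G$. Writing $a=u\st(a)$ with $u\in G^{00}$, we see that $H$ is conjugate under $G^{00}$ to $(\st H)(R)$. The same holds for $J$, and $\st H\le\st J$. This proves the lemma for such $G$.

\emph{Step 2: reduction to an abelian quotient.} In general, consider the adjoint representation. Its kernel is the centralizer $C$ of $G^0$ (see \cite{PPS00}), and $\Ad G$ is compact and semialgebraic. By Tarski's transfer principle $\Ad G$ is conjugate to a subgroup of $O(n,R)$. By the argument of Step 1 it is then conjugate to some $A(R)$. Step 1 and Fact \ref{groups}(ii) allow us to conjugate $H$ by an element of $G^{00}$ so that $\Ad H\le\Ad J$. Then
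$$H\le CJ\cap G^{00}J=(CJ\cap G^{00})J=(CJ)^{00}J.$$
Let $Z=C^0$. It is central in $G^0$ and normal in $G$. The subgroup $Z^{00}J$ of $CJ$ is type-definable and of bounded index, so it contains $(CJ)^{00}$. Hence $H\le Z^{00}J$, and $H$ acts on
$$V=Z^{00}J/J\cong Z^{00}/(Z\cap J)^{00}.$$

\emph{Step 3: averaging over a finite group.} By Fact \ref{groups}(i), $V$ is a vector space over $\mathbb{Q}$. An element $h=zj$ of $H$, with $z\in Z^{00}$ and $j\in J$, acts on it by the affine transformation $v\mapsto zjvj^{-1}$. If $h\in H^0$ then $j\in G^0$, so $h$ acts by a translation. The $H^0$-orbit of the origin is thus a definable subgroup of $Z/(Z\cap J)$ contained in $V=(Z/(Z\cap J))^{00}$. By Fact \ref{groups}(i) and (ii) it is finite and torsion-free, hence trivial. So the action factors through the finite group $H/H^0$, and the barycentre of an orbit is a fixed point $uJ$ with $u\in Z^{00}$. This means that $u^{-1}Hu\le J$.
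\end{proof}

\begin{proof}[Proof of Proposition \ref{we}]
(i) We may assume that $Y=|K|_{\R}$ with $K$ closed. Lemma \ref{smale} applies to $\st:|K|_R\to|K|_{\R}$, taking for $D$ the open star of a vertex in an iterated barycentric subdivision. The two composites
$$K\to\Sing|K|_R\to\Un(Y),\qquad K\to\Sing|K|_{\R}\to\Un(Y)$$
coincide. So (i) follows from Fact \ref{sing}.

(ii) Put $Z=(G/J)^H$ and $Y=(L/\pi(J))^{\pi(H)}$, and use an $L$-invariant metric on $L/\pi(J)$. We check the hypotheses of Lemma \ref{smale}. If $\pi(g)\pi(J)\in Y$, then $\pi(g^{-1}Hg)\le\pi(J)$. By Lemma \ref{conj}, $guJ\in Z$ for some $u\in G^{00}$. So $q$ is onto.

The normalizer $N$ of $H$ in $G$ acts on $Z$. We claim that the fibres of $q$ are the orbits of $N^{00}$. Clearly $N^{00}$ preserves them. Let $gJ$ and $g'J$ lie in one fibre. Changing $g'$ by an element of $J$, we may assume that $\pi(g)=\pi(g')$. Then $g^{-1}Hg$ and $g'^{-1}Hg'$ are subgroups of $J$ of the same size and with the same image in $J/J^{00}$. Lemma \ref{conj}, applied to the group $J$, gives $u\in J^{00}$ with $(g'u)^{-1}H(g'u)=g^{-1}Hg$. Hence $g'ug^{-1}$ lies in $N\cap G^{00}=N^{00}$, and it sends $gJ$ to $g'J$. This proves the claim.

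We now use compact domination as in \cite{Be09}. Let $y=q(z)$ and $\varepsilon>0$. Partition $Z$ into cells whose images have diameter less than $\varepsilon$, and pull this partition back to $N$ by $n\mapsto nz$. By Fact \ref{groups}(iii) for $N$, some coset $nN^{00}$ lies in a single piece. That is, $nq^{-1}(y)$ lies in a single cell $C$. The set $D=n^{-1}C$ is definably contractible, and $\diam q(D)<\varepsilon$. Finally, $q(Z\setminus D)$ is closed and omits $y$, so $D$ contains the preimage of a neighbourhood of $y$.
\end{proof}

\section{The o-minimal classification theorem}\label{sclass}

In this section a \textbf{setting} is a triple $(\cR,G,\cF)$ as above, and the $G$-sets of a setting are required to have their stabilizers in $\cF$. For a finite poset $P$, let $\mathbf{H}_P$ be the homotopy category of simplicial presheaves on $\cO(G,\cF)\times P_+$. We use the projective model structure, whose weak equivalences and fibrations are defined objectwise. A $P$-diagram $X$ gives the fibrant presheaf
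$$\Phi X(H,\sigma)=\Sing(X_\sigma^H).$$
In particular $\Phi(i_\sigma(G/H))$ is the presheaf represented by $(H,\sigma)$. For $P=\emptyset$ a diagram is just a $G$-set.

Restriction along an equivalence of simplicial categories induces an equivalence between the homotopy categories of presheaves (see \cite{DK}, or Proposition A.3.3.8 in \cite{Lu}). So if the orbit categories of two settings $(\cR,G,\cF)$ and $(\cR',G',\cF')$ are linked, we get equivalences $\mathbf{H}_P\simeq\mathbf{H}'_P$. They come from restriction functors in the first variable. Hence, up to natural isomorphism, they commute with evaluation at $\sigma$, with $i_\sigma$ and with pullback along maps of posets. They also preserve homotopy pushouts, and they match the presheaves represented by corresponding subgroups.

We say that a $G$-set $X$ over $|K|_R$ and a $G'$-set $Y$ over $|K|_{R'}$, both adapted, \textbf{correspond over $K$} if the equivalence $\mathbf{H}_K\simeq\mathbf{H}'_K$ takes $\Phi X$ to an object isomorphic to $\Phi Y$. We write $[X,X_1]_G$ for the set of $G$-homotopy classes of $G$-maps. The following is the main result of the paper.

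\begin{teo}[\textbf{The o-minimal classification theorem}]\label{main}
Let $G$ be a definably compact group and let $L=G/G^{00}$. Consider on one side all definable $G$-sets, and on the other the real semialgebraic $L$-sets with stabilizers in $\cF_G$.\\
(i) For every simplicial complex $K$, correspondence over $K$ is a bijection between adapted $G$-sets up to isomorphism over $|K|_R$ and adapted $L$-sets up to isomorphism over $|K|_{\R}$.

Let $X$ correspond to $Y$ over $K$, and let $X_1$ correspond to $Y_1$ over $K_1$.\\
(ii) There are bijections $[X,X_1]_G\cong[Y,Y_1]_L$ which form an equivalence of the two homotopy categories. The set $[Y,Y_1]_L$ does not change if arbitrary continuous maps and homotopies are allowed.\\
(iii) If $K$ and $K_1$ are closed, then $X\cong X_1$ if and only if $Y\cong Y_1$. Thus the isomorphism classes of compact $G$-sets and of compact $L$-sets are in bijection.\\
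(iv) We have $\dim X=\dim Y$, and $\Sing(X^H)$ is weakly equivalent to $\Sing(Y^{\pi(H)})$ for every $H\le G$. If $H$ is a stabilizer of $X$ over a simplex, then the stabilizers of $Y$ over that simplex are the conjugates of $\pi(H)$.
\end{teo}

We reduce the theorem to two statements about arbitrary settings. The first is a definable form of Elmendorf's argument \cite{El}.

\begin{lema}\label{elm} If $X$ is a cellular $P$-diagram and $X'$ is any $P$-diagram, then $\Phi$ induces a bijection from the homotopy classes of maps $X\to X'$ onto $\mathbf{H}_P(\Phi X,\Phi X')$.
\end{lema}
\begin{proof}
Let $M(X)$ be the simplicial set of maps of diagrams $X\times\Delta^n\to X'$. Let $M'(X)$ be the simplicial mapping space from a functorial cofibrant replacement of $\Phi X$ to $\Phi X'$. We show that the natural map $M(X)\to M'(X)$ is a weak equivalence of Kan complexes. The lemma follows by taking $\pi_0$.

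Suppose first that $X=i_\sigma(G/H\times|A|)$, where $A$ is a simplex or its boundary. Then $M(X)=\Map(A,\Phi X'(H,\sigma))$. By Fact \ref{sing}, $\Phi X$ is weakly equivalent to the product of $A$ and a representable presheaf. So the assertion holds by the Yoneda lemma.

Now consider the pushout square which attaches a cell. The functor $M$ turns it into a pullback along a Kan fibration. For each $(J,\nu)$, taking $J$-fixed points at the index $\nu$ gives a pushout of compact sets along a closed inclusion. So $\Phi$ turns the square into a homotopy pushout, and $M'$ turns it into a homotopy pullback. We conclude by induction on the number of cells.
\end{proof}

\begin{prop}\label{realize} Let $P$ be a finite poset.\\
(i) If $X$ and $X'$ are adapted $G$-sets over $\|P\|$ and $\Phi X\cong\Phi X'$ in $\mathbf{H}_P$, then $X\cong X'$ over $\|P\|$.\\
(ii) Given two linked settings and an adapted $G'$-set $Y$ over $\|P\|_{R'}$, there is an adapted $G$-set $X$ over $\|P\|_R$ such that $\Phi X$ corresponds to $\Phi Y$.
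\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{realize}]
The two settings are linked by Theorem \ref{link}. Part (i) follows from Remark \ref{core} and the proposition, used in both directions.

(ii) By Remark \ref{core} and Corollary \ref{cells}, every $G$-set is $G$-homotopy equivalent to a cellular one. By Lemma \ref{elm}, $\Phi$ embeds the homotopy category of $G$-sets fully in $\mathbf{H}_\emptyset$, and the same holds for $L$. Evaluating at the index $0$, we see from (i) that the two essential images match. For the last assertion, repeat the induction of Lemma \ref{elm} with $M'$ defined by continuous $L$-maps. The initial case is the comparison of the semialgebraic and topological singular sets of the fixed point sets of $Y_1$.

(iii) We first show that correspondence survives subdivision. Let $K'$ subdivide $K$. For $\tau\in K'$ let $\kappa(\tau)\in K$ be the simplex containing $\tau$, and put $\kappa(0)=0$. The sets $\St_{K'}(\tau)\subset\St_K(\kappa(\tau))$ are star-shaped about any point of $\tau$, and Lemma \ref{cone}(i) applies to both. So the inclusion between the restrictions of $X$ to them is a $G$-homotopy equivalence. Hence the presheaf of $X$ for $K'$ is weakly equivalent to the pullback by $\kappa$ of its presheaf for $K$. The same is true of $Y$, so $X$ and $Y$ correspond over $K'$.

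An isomorphism $X\cong X_1$ induces a homeomorphism $h:|K|\to|K_1|$ which preserves size. Apply Fact \ref{shiota} to the closed subcomplexes where the size is at least a given value. By Corollary \ref{lift}, we get a PL homeomorphism $h'$ with $X\cong h'^*X_1$ over $|K|$. It is a simplicial isomorphism between subdivisions $K'$ and $K_1'$, whose vertices may at first not be real algebraic.

By Tarski's transfer principle there is a subdivision of $K$ with real algebraic vertices which is isomorphic to $K'$, with corresponding vertices in the same simplex of $K$. The isomorphism preserves each simplex of $K$, so it is linearly homotopic to the identity along tracks of constant size. The same holds for $K_1'$. By Corollary \ref{lift} we may therefore assume that $K'$ and $K_1'$ have real algebraic vertices. Identify them by $h'$. Then $Y$ and $Y_1$ both correspond to $X$ over $K'$, and (i) gives $Y\cong Y_1$. The converse is proved by exchanging the two settings.

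(iv) The assertion on fixed points follows by evaluating the presheaves at $(H,0)$. Let $H$ and $H'$ be stabilizers of $X$ and $Y$ over $\sigma\in K$. By Lemma \ref{cone}(i), the values of $\Phi X$ and $\Phi Y$ at $\sigma$ are weakly equivalent to the presheaves represented by $H$ and $H'$. So each of $H'$ and $\pi(H)$ is conjugate to a subgroup of the other, and they are conjugate. Finally, $\dim X|\sigma=\dim\sigma+\dim G-\dim H$, which equals $\dim Y|\sigma$ by Fact \ref{groups}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{realize}]
Both parts use induction along (\ref{step}).

\emph{Step 1: uniqueness.} The $G$-sets $X_\sigma$ and $X'_\sigma$ deform onto their orbits over $\sigma$. For each $J\in\cF$, their $J$-fixed point sets are either both empty or both nonempty. Hence the stabilizers of $X$ and $X'$ over $\sigma$ are conjugate. By Corollary \ref{cells} and Lemma \ref{elm} there is a map of diagrams $f:X\to X'$. We deform it to an isomorphism over $\|P\|$.

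Suppose that $f$ restricts to an isomorphism over $\|Q\|$, and let $\sigma$ be the next element. Take $\rho':X'_\sigma\to G/H$ as in Lemma \ref{cone}(i). Let $S'$ and $S$ be the slices of $\rho'$ and of $\rho'f:X_\sigma\to G/H$. Then $f(S)\subset S'$, and $f$ is an isomorphism between their restrictions to $\Lambda(\sigma)$. By Lemma \ref{cone}(ii) we identify $S$ and $S'$, over $D(\sigma)$, with the cones on these restrictions. Write their points as $[u,s]$, with the vertex at $s=0$, and put $t\cdot[u,s]=[u,ts]$. The Alexander trick
$$f_t[u,s]=\begin{cases}t\cdot f[u,s/t]&\text{if } s<t,\\ [f(u),s]&\text{if } s\ge t,\end{cases}$$
is an $H$-homotopy, relative to the base, from $f_1=f$ to an isomorphism $f_0$ over $D(\sigma)$. It is continuous at $s=t=0$ because the radial coordinate of $f_t[u,s]$ is at most $\max\{s,t\}$.

Extend this homotopy to $X_\sigma$ by Remark \ref{orbit}(iii), and let it be constant over $\|Q\|$. It respects the diagrams, since a point over $D(\sigma)\setminus\Lambda(\sigma)$ belongs to $X_\nu$ only for $\nu\le\sigma$. Extend it over the remaining cells one at a time, using a retraction of $\Delta^k\times I$ onto $(\Delta^k\times\{1\})\cup(\partial\Delta^k\times I)$. On a cell $i_\nu(G/J\times\Delta^k)$ the extension takes its values in $X'_\nu$. The resulting map of diagrams is an isomorphism over $\|Q\cup\{\sigma\}\|$. This proves (i).

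\emph{Step 2: existence.} Regard a $G$-set over $\|Q\|$ as a $P$-diagram by restricting it to the sets $D(\nu)\cap\|Q\|$. Let $A'$ be the restriction of $Y$ to $\|Q\|$. Suppose that we have an adapted $G$-set $A$ over $\|Q\|$ and an isomorphism between $\Phi A$ and the image of $\Phi A'$ in $\mathbf{H}_P$. For $Q=\emptyset$ this is trivial. Let $\sigma$ be the next element, so that $A_\sigma=A|\Lambda(\sigma)$.

By Lemma \ref{cone}, $Y|D(\sigma)$ is the mapping cylinder of some $\rho':A'_\sigma\to G'/H'$. Let $H\in\cF$ correspond to $H'$. The class of $\rho'$ gives a morphism $\Phi A_\sigma\to\Phi(G/H)$ in $\mathbf{H}_\emptyset$. Since $A_\sigma$ is cellular, Lemma \ref{elm} represents it by a $G$-map $\rho:A_\sigma\to G/H$. Glue the mapping cylinder of $\rho$ to $A$ along $A_\sigma$. The result $A^+$ is a compact $G$-set over $\|Q\cup\{\sigma\}\|$. It is adapted, because away from the vertex its size is constant along the rays of $D(\sigma)$.

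As a $P$-diagram, $A^+$ is the double mapping cylinder of
$$A\longleftarrow i_\sigma A_\sigma\longrightarrow i_\sigma(G/H).$$
So $\Phi A^+$ is the homotopy pushout of the image of this span under $\Phi$. The restriction of $Y$ to $\|Q\cup\{\sigma\}\|$ has the same description in terms of $A'$ and $\rho'$. The left arrows of the two spans correspond, since each is the counit of the adjunction between $i_\sigma$ and evaluation at $\sigma$. The right arrows correspond by the choice of $\rho$. Spans which are isomorphic in a homotopy category have isomorphic homotopy pushouts. This completes the induction.
\end{proof}

Apart from the assertion on arbitrary continuous maps, parts (i)--(iii) of Theorem \ref{main} used nothing about the two settings except that they are linked. This gives the following.

\begin{cor}\label{inv} Let $\cR'$ be an elementary extension or an o-minimal expansion of $\cR$.\\
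(i) Let $X$ be a $G$-set of $\cR'$ whose stabilizers are conjugate to subgroups definable in $\cR$; for elementary extensions this is automatic. Then $X$ is isomorphic in $\cR'$ to a $G$-set defined in $\cR$.\\
(ii) For $G$-sets of $\cR$, the sets $[X,X_1]_G$ are the same in $\cR$ and in $\cR'$.\\
(iii) Compact $G$-sets of $\cR$ which are isomorphic in $\cR'$ are isomorphic in $\cR$.
\end{cor}
\begin{proof}
Let $\cF'$ consist of the conjugates in $\cR'$ of subgroups definable in $\cR$. By Fact \ref{sing}, the natural functor from $\cO(G)$ to the orbit category of $(\cR',G,\cF')$ is an equivalence, and each adapted $G$-set of $\cR$ corresponds to itself read in $\cR'$. The remark on elementary extensions follows from Lemma \ref{tubes}(i).
\end{proof}

\section{The o-minimal Mostow--Palais theorem and the o-minimal principal bundles}\label{sappl}

For linear groups the classification says that every definable action is semialgebraic, in an essentially unique way.

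\begin{teo}[\textbf{The o-minimal Mostow--Palais theorem and equivariant Hauptvermutung}]
Let $G$ be a definably compact subgroup of $GL_n(R)$.\\
(i) Every definable $G$-set is isomorphic to an invariant semialgebraic subset of a semialgebraic linear representation of $G$.\\
(ii) Compact semialgebraic $G$-sets which are definably isomorphic are semialgebraically isomorphic.\\
(iii) For semialgebraic $G$-sets, the semialgebraic and the definable equivariant homotopy sets coincide.
\end{teo}
\begin{proof}
By Fact \ref{groups}(iv), $G$ and all its subgroups are semialgebraic. Apply Corollary \ref{inv} to $\cR$ as an expansion of the field $R$. This gives (ii) and (iii), and reduces (i) to semialgebraic $G$-sets.

Let $k$ be the field of real algebraic numbers. We may conjugate $G$ into $O(n,R)$, and then, by Lemma \ref{tubes}(i), assume that it is defined over $k$. By Corollary \ref{inv} for the extension $k\prec R$, we may assume that the $G$-set $X$ is defined over $k$ as well. Park and Suh \cite{PS02} proved that a real semialgebraic set with a semialgebraic action of a compact linear group embeds equivariantly and semialgebraically in a semialgebraic representation. Apply this to $X(\R)$. Once the formulas defining the embedding and the representation are fixed, the existence of suitable parameters is a first order statement over $k$. So it holds in $R$.
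\end{proof}

We return to an arbitrary definably compact $G$. By Lemma \ref{tubes}(iii), a free $G$-set over $B$ is trivial over each member of a finite open cover of $B$. So it is the same thing as a definable principal $G$-bundle.

\begin{teo} Let $K$ be a triangulation of a definable set $B$. The isomorphism classes of definable principal $G$-bundles over $B$ are in bijection with the classical homotopy set $[|K|_{\R},BL]$, where $BL$ is the classifying space of $L=G/G^{00}$.
\end{teo}
\begin{proof}
By Theorem \ref{main}(i) and (iv), these classes correspond to those of semialgebraic principal $L$-bundles over $|K|_{\R}$. Every topological bundle is the pullback of $E\to E/L$, for a sufficiently connected Stiefel manifold $E$, by a map which we can take semialgebraic. So every topological bundle is isomorphic to a semialgebraic one. If two semialgebraic bundles are topologically isomorphic, then their presheaves are weakly equivalent, as one sees by passing to topological singular sets. By Proposition \ref{realize}(i) and Remark \ref{core} they are semialgebraically isomorphic.
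\end{proof}

We end with the definable forms of two further classical theorems.

\begin{cor}
(i) (The equivariant Whitehead theorem) A $G$-map $X\to X_1$ which induces a definable homotopy equivalence $X^H\to X_1^H$ for every $H\le G$ is a $G$-homotopy equivalence.\\
(ii) (The Conner conjecture) If a $G$-set $X$ has the integral o-minimal homology of a point, then so does $X/G$.
\end{cor}
\begin{proof}
(i) The map becomes an isomorphism in $\mathbf{H}_\emptyset$, and $\Phi$ is fully faithful on the homotopy category.

(ii) Let $X$ correspond to $Y$ over $K$. By Theorem \ref{main}(iv), $Y$ is acyclic. By Remark \ref{core} and Corollary \ref{cells} it is $L$-homotopy equivalent to a finite $L$-CW complex. R. Oliver \cite{Ol} proved that the orbit space of an acyclic finite $L$-CW complex is acyclic. Hence $|K|_{\R}$ is acyclic, and by Fact \ref{sing} so is $X/G\cong|K|_R$.
\end{proof}

\end{document}
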